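\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[totalwidth=14cm,totalheight=21cm]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\kappa}
\newcommand{\T}{\mathrm{Teich}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Area}{Area}

\title[Anti-de Sitter 3-manifolds with prescribed boundary metrics]{A short existence proof for Anti-de Sitter 3-manifolds with prescribed boundary metrics}
\author{Claude}
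\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tamburelli proved that any two metrics of curvature $\K<-1$ on a closed, oriented surface of genus $\tau\geq 2$ are induced on the boundary of some $AdS_3$ manifold with smooth, space-like, strictly convex boundary. We give a short proof of this theorem and of its dual, which prescribes the third fundamental forms. It rests on a bound for the principal curvatures of the boundary in terms of the two metrics alone, obtained from the maximum principle and integration by parts.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $S$ be a closed, connected, oriented surface of genus $\tau\geq 2$. Mess (\cite{Mess}) showed that the globally hyperbolic maximal compact (GHMC) Anti-de Sitter structures on $S\times\R$ are classified by two points of the Teichm\"uller space of $S$, as quasi-Fuchsian structures are. In a quasi-Fuchsian manifold, the metrics on the boundary of a smooth convex domain can be prescribed, by a theorem of Labourie (\cite{Lab}). In $AdS_3$ geometry, the Gauss equation forces a strictly convex space-like surface to have curvature less than $-1$, and Tamburelli (\cite{Tam}) proved that this is the only obstruction:

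\medskip
{\bf Corollary \ref{main}} {\it Let $g_+$ and $g_-$ be metrics on $S$ of curvature less than $-1$. Some globally hyperbolic $AdS_3$ metric on $S\times[0,1]$ has smooth, space-like, strictly convex boundary and induces $g_+$ on the future component and $g_-$ on the past one.}
\medskip

The same holds for third fundamental forms (Corollary \ref{III}). The Fuchsian case had been treated in \cite{LS}, constant curvature in \cite{BMS}, and the boundary of the convex core in \cite{Diallo}. Recently Prosanov, Schlenker and Smith (\cite{PSS}) obtained both existence and uniqueness, through an infinitesimal rigidity theorem proved with the Pogorelov transform. We deal only with existence.

The proof in \cite{Tam} is a degree argument, whose main difficulty is compactness. There the holonomy is bounded by means of earthquakes, Thurston's asymmetric metric and Diallo's estimate on bending laminations (\cite{Diallo}). The surfaces are then controlled with the foliation by surfaces of constant curvature (\cite{BBZ}) and Schlenker's description of degenerating immersions (\cite{Sch}). The degree is computed from uniqueness theorems of \cite{BMS} and \cite{LS}. We keep the degree argument but use none of these results. Apart from standard elliptic and Teichm\"uller theory, our only input is the classification of GHMC manifolds, recalled in Theorem \ref{mess}. The rest is replaced by a direct estimate:

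\medskip
{\bf Proposition \ref{apriori}} (informal statement) {\it If a past-convex and a future-convex surface lie in the same GHMC manifold, then their shape operators are bounded, with all derivatives, in terms of their two induced metrics.}
\medskip

Here is how it is proved. Let $H$ be the sum of the principal curvatures of the upper surface and $\delta=-1-\K$ their product. Follow the normal geodesic from a point of this surface until it meets the lower one, at time $t$. If $g_+\leq\lambda^2g_-$, one integration by parts gives
\[
\int_S H\leq\lambda\int_S\big(H|\cos t|+2\delta\big)\ .
\]
Where $\cos t\neq0$, the point lies in a compact cap, of height at least $|\cos t|$, of the surface or of its dual. The maximum principle on these caps bounds $\int H|\cos t|^m$ for some $m$, and the two estimates together bound $\int H$. A two-dimensional argument then bounds $\max H$. The displayed inequality is sharp when $g_+=g_-$ has curvature $-2$, and this also computes the degree.

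Several ideas are borrowed. The deformation to curvature $-2$ and the linear computation there come from \cite{Tam}, which adapts \cite{Lab}. Diallo observed that strong bending pushes the opposite side of the convex core to distance almost $\pi/2$, where the bending lamination becomes short. Lemmas \ref{calibration} and \ref{caps} are a smooth counterpart of this. The first is related to the minimising property of one-harmonic maps (\cite{TV}), and the second uses heights of caps as Pogorelov's interior estimate does. Bounds on $H$ in terms of $\int H$ go back to Heinz (\cite{Heinz}). We prove the one we need from a Jacobi inequality, in the spirit of \cite{WY}.

\subsection*{Outline of the paper}
Section \ref{ads} recalls the classification of GHMC manifolds. Section \ref{embeddings} describes the relative position of two convex surfaces. In Section \ref{statement} we state the main theorem and deduce the corollaries. Section \ref{degree} contains the topological tool and Section \ref{estimates} the estimates. The main theorem is proved in Section \ref{proof}.

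\section{Anti-de Sitter space and GHMC manifolds}\label{ads}

Let $\la\cdot,\cdot\ra$ be a symmetric bilinear form of signature $(2,2)$ on $\R^4$, and let $\|\cdot\|$ be an auxiliary Euclidean norm. Our model of $AdS_3$ is the quadric
\[
Q=\{p\in\R^4\ |\ \la p,p\ra=-1\}\ ,
\]
with an orientation and a time-orientation. Its time-like geodesics are its intersections with negative definite $2$-planes. Two unit time-like vectors at the same point with opposite time-orientations have scalar product at least $1$.

An oriented and time-oriented manifold locally isometric to $Q$ is GHMC if it has a closed space-like Cauchy surface and is maximal among such manifolds. The shape operator of a space-like surface is $B=-\nabla n$, where $n$ is the future-directed unit normal. It is self-adjoint for the induced metric $g$ and satisfies the Gauss--Codazzi equations
\begin{equation}\label{GC}
\det B=-1-\K\ ,\qquad d^\nabla B=0\ .
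\end{equation}

Let $g$ be a metric on $S$, let $J$ be its complex structure and let $E$ be the identity of $TS$. If $B$ is any $g$-self-adjoint operator with $\det B>0$, then $\det(E\pm JB)=1+\det B>0$. Taking conformal classes, we can therefore define
\[
\Phi(g,B)=\Big(\big[g((E+JB)\cdot,(E+JB)\cdot)\big],\big[g((E-JB)\cdot,(E-JB)\cdot)\big]\Big)\in\T(S)^2,
\]
whether or not \eqref{GC} holds.

The following statement is due to Mess (\cite{Mess}), with the formula for the holonomy from \cite[Lemma 3.16]{KS}. See also the survey \cite{BS}, and \cite[Section 3]{Mer} for (iii).

\begin{teo}\label{mess}
Let $g$ be a metric on $S$ with $\K<-1$ and let $B$ be a $g$-self-adjoint solution of \eqref{GC}.
\begin{enumerate}[(i)]
\item $S$ embeds as a Cauchy surface, with induced metric $g$ and shape operator $B$, in a GHMC manifold $M$.
\item The left and right components of the holonomy of $M$ are given by $\Phi(g,B)$. They determine $M$ up to an isometry preserving the orientation, the time-orientation and the homotopy class of the embedding of $S$.
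\item The universal cover of $M$ is an open set $\Omega\subset Q$, on which $\pi_1(S)$ acts through a representation $\rho$ into $SO_0(2,2)$. Let $\Lambda$ be the compact set of null vectors that are limits of $p_n/\|p_n\|$, with $p_n\in\Omega$ and $\|p_n\|\to\infty$. Then
\[
\Omega=\{p\in Q\ |\ \la p,\xi\ra<0\ \text{ for all }\xi\in\Lambda\}\ .
\]
\end{enumerate}
\end{teo}

\section{Equivariant convex embeddings}\label{embeddings}

In this section $M$, $\Omega$, $\Lambda$ and $\rho$ are as in Theorem \ref{mess}. Equivariance of maps from the universal cover $\tS$ to $Q$ refers to $\rho$.

\begin{lemma}\label{graph}
Let $\zeta:\tS\to Q$ be an equivariant space-like immersion, let $P$ be a negative definite plane and let $\pi$ be the orthogonal projection onto $P^\perp$. Then $\pi\circ\zeta:\tS\to P^\perp$ is a diffeomorphism. In particular $\zeta$ is a proper embedding and meets $P$ exactly once.
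\end{lemma}
\begin{proof}
The metric induced by $\zeta$ descends to $S$, so it is complete. Since $P$ is negative definite, $\pi\circ\zeta$ does not decrease the length of tangent vectors. Hence it is a covering of the Euclidean plane $P^\perp$.
\end{proof}

\begin{defi}
Let $f_\pm:\tS\to\Omega$ be equivariant space-like embeddings. Let $\nu_+$ be the past-directed unit normal of $f_+$ and $\nu_-$ the future-directed unit normal of $f_-$, and write $d\nu_\pm=df_\pm\circ b_\pm$. We call $(f_+,f_-)$ a \emph{convex pair} if $b_+$ and $b_-$ are positive definite.
\end{defi}

Thus $f_+$ is strictly past-convex with shape operator $b_+$, and $f_-$ is strictly future-convex with shape operator $-b_-$. We write $g_\pm$ for the induced metrics. Reversing the time-orientation exchanges the two surfaces.

Fix a convex pair, and let $(f,\nu,g,b)$ denote the data of either surface. Then $\nabla^2f=g\,f+g(b\,\cdot,\cdot)\,\nu$. For $p\in Q$, set $u=\la f,p\ra$ and $v=\la\nu,p\ra$. Since $p=df(\nabla u)-uf-v\nu$, we obtain, viewing Hessians as operators,
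\begin{equation}\label{uv}
\nabla^2u=uE+vb\ ,\qquad\nabla v=b\nabla u\ ,\qquad u^2+v^2=1+|\nabla u|^2\ .
\end{equation}

The first assertion below is the usual duality of convex surfaces (\cite[Section 11]{BBZ}).

\begin{lemma}\label{dual}
The maps $(\nu_-,\nu_+)$ form a convex pair, with normals $(f_-,f_+)$ and operators $(b_-^{-1},b_+^{-1})$. If $\zeta$ is one of $f_\pm,\nu_\pm$, then $\la\zeta(x),p\ra\to-\infty$ as $x\to\infty$ in $\tS$, uniformly for $p$ in compact subsets of $\Omega$.
\end{lemma}
\begin{proof}
For $\theta\in[0,\pi/2]$, the map $f_\theta=\cos\theta\,f+\sin\theta\,\nu$ is an equivariant space-like immersion with the same tangent planes as $f$. The set of $\theta$ with $f_\theta(\tS)\subset\Omega$ contains $0$, and is open because $S$ is compact. If $\theta$ is in its closure, then $\la f_\theta,\xi\ra\leq0$ for all $\xi\in\Lambda$. Equality at a point $x$ would make $x$ a critical point of this function. The null vector $\xi$ would then lie in the negative definite plane spanned by $f(x)$ and $\nu(x)$, which is impossible. So the set is also closed, and $\nu(\tS)\subset\Omega$.

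By Lemma \ref{graph}, $\nu$ is an embedding. Its normal $f=-\partial_\theta f_\theta|_{\theta=\pi/2}$ has the time-orientation opposite to that of $\nu$, and $df=d\nu\circ b^{-1}$. This proves the first assertion. Finally, $\zeta$ is proper, so $\|\zeta(x)\|\to\infty$ and $\zeta(x)/\|\zeta(x)\|$ accumulates only on $\Lambda$. The second assertion follows from Theorem \ref{mess}(iii).
\end{proof}

We now project the upper surface onto the lower one along its normals.

\begin{lemma}\label{projection}
For each $x\in\tS$ there is a unique $\phi(x)\in\tS$ such that
\begin{equation}\label{deft}
f_-(\phi(x))=\cos t\ f_+(x)+\sin t\ \nu_+(x)
\end{equation}
for some $t=t(x)\in\R/2\pi\mathbb{Z}$. The map $\phi$ is smooth and commutes with $\pi_1(S)$, and $t$ is a smooth function on $S$. Moreover:
\begin{enumerate}[(i)]
\item $|d\phi(X)|_{g_-}\leq|(\cos t\,E+\sin t\,b_+)X|_{g_+}$ for every tangent vector $X$;
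\item $\la f_+(x),f_-(\phi(x))\ra=-\cos t$ and $\la\nu_+(x),\nu_-(\phi(x))\ra=\sigma\cos t$ with $\sigma\geq1$. In particular, one of these two numbers is at least $|\cos t|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{graph} to $f_-$ and the plane spanned by $f_+(x)$ and $\nu_+(x)$. This gives existence and uniqueness, hence equivariance, and smoothness follows from the implicit function theorem. Let
\[
T=-\sin t\,f_++\cos t\,\nu_+
\]
be the velocity of the normal geodesic at time $t$, a past-directed unit vector. Differentiating \eqref{deft} gives the orthogonal decomposition
\[
df_-(d\phi(X))=df_+\big((\cos t\,E+\sin t\,b_+)X\big)+dt(X)\,T\ ,
\]
which proves (i). For (ii), write $\nu_+=\sin t\,(f_-\circ\phi)+\cos t\,T$ and put $\sigma=\la T,\nu_-\circ\phi\ra$.
\end{proof}

\begin{lemma}\label{position}
\begin{enumerate}[(i)]
\item The images of $f_+$ and $f_-$ are disjoint, and the second lies in the past of the first.
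\item If $\det b_+=\det b_-=1$ everywhere, then $\cos t\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{dual} and equivariance, the functions $\la\nu_+(x),f_-(y)\ra$ and $\la f_+(x),f_-(y)\ra$ attain their maxima on $\tS\times\tS$. At a maximum point of either one, $f_-(y)$ is orthogonal to $df_+(T_x\tS)$, so $y=\phi(x)$.

(i) The maximum of the first function is $-\sin t$. By \eqref{uv}, its Hessians in $x$ and in $y$ at the maximum point are
\[
-b_+(\cos t\,E+\sin t\,b_+)\qquad\text{and}\qquad-\sin t\,E+\sigma\cos t\,b_-\ .
\]
Suppose $\sin t\leq0$. Since the first Hessian is non-positive, $\cos t>0$. Then the second is positive definite, which is absurd. Hence $\la\nu_+(x),f_-(y)\ra<0$ for all $x,y$. So the images are disjoint, and we may take $t\in(0,\pi)$ everywhere. The past-directed normal arc from $f_+(x)$ to $f_-(\phi(x))$ consists of non-negative combinations of its endpoints, so it stays in $\Omega$.

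(ii) Suppose that the maximum $-\cos t$ of the second function is positive. At a maximum point, $f_+(x)$ is orthogonal to $df_-(T_y\tS)$. As $\sin t>0$, the two tangent planes are both equal to $\{f_+(x),f_-(y)\}^\perp$, and $\nu_-(y)=-T$. The full Hessian is non-positive. By \eqref{uv}, this says that for $X,Y$ in the common tangent plane
\[
\cos t\,\big(|X|^2+|Y|^2\big)+\sin t\,\big(\la b_+X,X\ra+\la b_-Y,Y\ra\big)\geq2\la X,Y\ra\ .
\]
Take $Y\neq0$ and $X=b_+^{-1}Y$. Since $\cos t<0$, we get $\la b_-Y,Y\ra>\la b_+^{-1}Y,Y\ra$. Hence $\det b_-\det b_+>1$, a contradiction. So $\la f_+(x),f_-(y)\ra\leq0$ for all $x,y$. The same result for the dual pair gives $\la\nu_+(x),\nu_-(y)\ra\leq0$, and Lemma \ref{projection}(ii) concludes.
\end{proof}

\section{Reduction to an equation in Teichm\"uller space}\label{statement}

For a metric $g$ with $\K<-1$, let $I(g)$ be the set of smooth, positive definite, $g$-self-adjoint solutions of \eqref{GC}. Let $b_\pm\in I(g_\pm)$ and suppose that
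\begin{equation}\label{match}
\Phi(g_+,b_+)=\Phi(g_-,-b_-)\ .
\end{equation}
By Theorem \ref{mess}, the data $(g_+,b_+)$ and $(g_-,-b_-)$ are realised by homotopic embeddings of $S$ as Cauchy surfaces in one GHMC manifold. These lift to a convex pair. The main theorem is the following (\cite[Theorem 3.2]{Tam}); it is proved in Section \ref{proof}.

\begin{teo}\label{mainteo}
For any metrics $g_+$ and $g_-$ on $S$ of curvature less than $-1$, equation \eqref{match} has a solution $b_\pm\in I(g_\pm)$. Consequently, one GHMC $AdS_3$ manifold contains a strictly past-convex Cauchy surface with induced metric $g_+$ and a strictly future-convex one with induced metric $g_-$.
\end{teo}

\begin{cor}\label{main}
Let $g_+$ and $g_-$ be metrics on $S$ of curvature less than $-1$. Some globally hyperbolic $AdS_3$ metric on $S\times[0,1]$ has smooth, space-like, strictly convex boundary and induces $g_+$ on the future component and $g_-$ on the past one.
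\end{cor}
\begin{proof}
By Lemma \ref{position}(i), the two Cauchy surfaces are disjoint and the region between them lies on the convex side of each. The flow of a time-like vector field identifies this region with $S\times[0,1]$. Homotopic diffeomorphisms of $S$ are isotopic, so the identification can be chosen to extend the two given embeddings.
\end{proof}

\begin{cor}\label{III}
Corollary \ref{main} also holds with the third fundamental forms of the boundary in place of the induced metrics.
\end{cor}
\begin{proof}
Apply Theorem \ref{mainteo} with $g_+$ and $g_-$ exchanged, and argue as above with the dual pair. The third fundamental form of $\nu_\pm$ is the metric induced by $f_\pm$.
\end{proof}

\section{Degree modulo two}\label{degree}

We will use the following form of the homotopy invariance of Smale's degree (\cite{Smale}).

\begin{prop}\label{continuation}
Let $\mathcal X,\mathcal Y$ be Banach spaces and let $F:[0,1]\times\mathcal X\to\mathcal Y$ be smooth. Suppose that:
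\begin{enumerate}[(i)]
\item $Z=F^{-1}(0)$ is compact;
\item $\partial_xF$ is Fredholm at every point of $Z$;
\item $F(0,\cdot)$ has exactly one zero $x_0$, and $\partial_xF(0,x_0)$ is invertible.
\end{enumerate}
Then $F(1,\cdot)$ has a zero.
\end{prop}
\begin{proof}
Suppose not. By (i) and (ii), there are a finite-dimensional subspace $V\subset\mathcal Y$ and an open neighbourhood $O$ of $Z$ in $[0,1)\times\mathcal X$ on which $\partial_xF$ is Fredholm and $\mathrm{Im}\,\partial_xF+V=\mathcal Y$. Let $N$ be the component of $O\cap F^{-1}(V)$ through $(0,x_0)$. It is a manifold of dimension $\dim V+1$, with boundary $N\cap(\{0\}\times\mathcal X)$.

Let $N'$ be a relatively compact open neighbourhood of the compact set $Z\cap N$ in $N$. For small $y\in V$, the set $F^{-1}(y)\cap N'$ is compact. By (iii) and the inverse function theorem, it meets $\partial N$ at exactly one point, which is regular for $F|_{\partial N}$. By Sard's theorem we can take $y$ to be a regular value of $F:N'\to V$. We obtain a compact $1$-manifold with one boundary point, which is impossible.
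\end{proof}

\section{A priori estimates}\label{estimates}

Fix a set $\mathcal G$ of metrics on $S$ of curvature less than $-1$, compact in the $C^\infty$ topology. The letters $c$ and $C$, with or without indices, denote positive constants depending only on $\mathcal G$.

\begin{prop}\label{apriori}
For every $j$, the operators $b_\pm$ of all convex pairs with $g_\pm\in\mathcal G$, in all GHMC manifolds, are bounded in $C^j$ by a constant depending only on $\mathcal G$ and $j$.
\end{prop}

By time reversal it is enough to treat the upper surface, whose data we denote by $(f,\nu,g,b)$. Norms, derivatives and integrals refer to $g$. Let $k_1,k_2$ be the eigenvalues of $b$, and put
\[
\delta=k_1k_2=-1-\K\ ,\qquad H=k_1+k_2\geq2\sqrt\delta\geq c\ ,\qquad a=HE-b=\delta\,b^{-1}\ .
\]
We write $a[X]=g(aX,X)$. The operator $a$ has trace $H$, and the eigenvalues of $a$ and $b$ are at least $\delta/H$. The Codazzi equation is equivalent to $\dv a=0$. Hence the elliptic operator
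\[
Lw=\tr(a\nabla^2w)=\dv(a\nabla w)
\]
is in divergence form. Since $\K<0$, the Hessian and Rauch comparison theorems give, for $x\in\tS$,
\begin{equation}\label{rauch}
\nabla^2\big(\tfrac12d(x,\cdot)^2\big)\geq E\qquad\text{and}\qquad\exp_x^{-1}\ \text{is $1$-Lipschitz}\ .
\end{equation}

We first bound $\int H$, using the function $t$ of Lemma \ref{projection}.

\begin{lemma}\label{calibration}
If $g_+\leq\lambda^2g_-$ for a constant $\lambda>0$, then
\[
\int_SH\leq\lambda\int_S\big(H|\cos t|+2\delta\big)\ .
\]
\end{lemma}
\begin{proof}
The vector field $X(x)=-\exp_x^{-1}(\phi(x))$ descends to $S$. For fixed $y$, the field $x\mapsto-\exp_x^{-1}(y)$ is the gradient of $\frac12d(\cdot,y)^2$. Let $e_1,e_2$ be an orthonormal basis at a point with $be_i=k_ie_i$. By \eqref{rauch} and Lemma \ref{projection}(i),
\[
g(\nabla_{e_i}X,e_i)\geq1-|d\phi(e_i)|_{g_+}\geq1-\lambda\big(|\cos t|+k_i\big)\ .
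\]
Multiply by the eigenvalue $\delta/k_i$ of $a$ and sum over $i$:
\[
\dv(aX)=\tr(a\nabla X)\geq H-\lambda\big(H|\cos t|+2\delta\big)\ .
\]
The left-hand side has integral zero.
\end{proof}

\begin{lemma}\label{caps}
There is an integer $m\geq2$, depending only on $\mathcal G$, such that
\[
\int_SH|\cos t|^m\leq C\ .
\]
\end{lemma}
\begin{proof}
Let $p\in\Omega$, $u=\la f,p\ra$, $v=\la\nu,p\ra$ and $G=|\nabla u|$. From \eqref{uv} we get $|u|,|v|\leq1+G$ and
\begin{align*}
Lu&=Hu+2\delta v\ ,& a[\nabla u]&\geq\delta G^2/H\ ,\\
Lv&=\dv(\delta\nabla u)=\delta Hv+2\delta u+g(\nabla\delta,\nabla u)\ ,& a[\nabla v]&=\delta\,g(b\nabla u,\nabla u)\geq\delta^2G^2/H\ .
\end{align*}
Let $w$ be either $u$ or $v$. On the cap $\{w>0\}$ we thus have
\[
Lw\geq c_0Hw-C_0(1+G)\ ,\qquad a[\nabla w]\geq c_0G^2/H\ ,
\]
with constants independent of $p$. Therefore
\[
L(w^m)\geq mw^{m-2}\Big(c_0Hw^2-C_0w-C_0wG+(m-1)c_0\frac{G^2}{H}\Big)\ .
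\]
Now $C_0wG\leq\frac{c_0}{2}Hw^2+\frac{C_0^2}{2c_0}\frac{G^2}{H}$. Choose $m$ with $m-1\geq C_0^2/(2c_0^2)$ and $mc_0\geq4$. Using $H\geq c$ in the last step, we find
\begin{equation}\label{sub}
L(w^m)\geq2Hw^m-mC_0w^{m-1}\geq Hw^m-C_1\qquad\text{on }\{w>0\}\ .
\end{equation}

Since $H>0$, the linear equation $LU=HU-C_1$ has a smooth solution on $S$. Looking at a minimum point shows that $U>0$, and integrating gives
\[
\int_SHU=C_1\Area(S)\ .
\]
Lift $U$ to $\tS$. The set $\{w\geq0\}$ is compact by Lemma \ref{dual}. If $w^m-U$ had a positive maximum on it, then $w>0$ at the maximum point, and \eqref{sub} would give
\[
0\geq L(w^m-U)\geq H(w^m-U)>0\ .
\]
Hence $w^m\leq U$ wherever $w\geq0$, for every $p\in\Omega$.

Given $x$, take $w=u$ with $p=f_-(\phi(x))$, or $w=v$ with $p=\nu_-(\phi(x))$. By Lemma \ref{projection}(ii), one of these choices has $w(x)\geq|\cos t(x)|$. So $|\cos t|^m\leq U$ on $S$, and the lemma follows.
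\end{proof}

Choose $\lambda$ so that $g'\leq\lambda^2g''$ for all $g',g''\in\mathcal G$. Since $2\lambda|\cos t|\leq1+(2\lambda)^m|\cos t|^m$, the two lemmas give $\int H\leq\frac12\int H+C$, that is,
\begin{equation}\label{L1}
\int_SH\leq C\ .
\end{equation}
The passage to a pointwise bound uses only the Gauss--Codazzi equations.

\begin{lemma}\label{jacobi}
The function $\ell=\log H$ satisfies $L\ell\geq\frac12a[\nabla\ell]-C_2H$.
\end{lemma}
\begin{proof}
A Codazzi tensor on a surface satisfies Simons' identity $\Delta b=\nabla^2H+\K(2b-HE)$. Applying $\Delta$ to $2\delta=H^2-|b|^2$ then gives Weyl's formula
\[
LH=\Delta\delta+\K(H^2-4\delta)+|\nabla b|^2-|\nabla H|^2\ .
\]
Work at a point, in an orthonormal basis diagonalising $b$, and denote covariant derivatives of $b$, $H$ and $\delta$ by indices. The tensor $b_{ijl}$ is totally symmetric. Put $\beta_1=b_{221}$ and $\beta_2=b_{112}$. Differentiating $\det b=\delta$ gives $k_2b_{111}+k_1\beta_1=\delta_1$ and $k_1b_{222}+k_2\beta_2=\delta_2$. Hence, with $a_1=k_2$ and $a_2=k_1$,
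\[
|\nabla b|^2-|\nabla H|^2=2\sum_i\beta_i(\beta_i-b_{iii})=2\sum_i\frac{H\beta_i^2-\delta_i\beta_i}{a_i}
\]
and $a_iH_i=\delta_i+(a_i-k_i)\beta_i$. The last identity yields
\[
a[\nabla H]=\sum_ia_iH_i^2\leq\sum_i\frac{(|\delta_i|+H|\beta_i|)^2}{a_i}\ .
\]
It follows that
\begin{align*}
|\nabla b|^2-|\nabla H|^2-\frac{3}{2H}a[\nabla H]&\geq\sum_i\frac1{a_i}\Big(\frac12H\beta_i^2-5|\delta_i\beta_i|-\frac{3\delta_i^2}{2H}\Big)\\
&\geq-14\sum_i\frac{\delta_i^2}{Ha_i}\geq-14\,\frac{|\nabla\delta|^2}{\delta}\ .
\end{align*}
As $H\geq c$, we conclude that $LH\geq\frac3{2H}a[\nabla H]-C_2H^2$. Finally, $L\ell=LH/H-a[\nabla\ell]$.
\end{proof}

\begin{lemma}\label{heinz}
We have $\max\log H\leq C+C\int_SH$.
\end{lemma}
\begin{proof}
Integrating Lemma \ref{jacobi} gives $\int a[\nabla\ell]\leq2C_2\int H$. Since $|\nabla\ell|^2\leq(H/\delta)\,a[\nabla\ell]$, the Cauchy--Schwarz inequality gives
\[
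\int_S|\nabla\ell|\leq C\int_SH\ .
\]
Fix $r_0>0$ smaller than the injectivity radius of every metric in $\mathcal G$, and let $x\in S$. By Lemma \ref{jacobi} and \eqref{rauch}, we have $L\big(\ell+\frac{C_2}{2}d(x,\cdot)^2\big)\geq0$ on the ball of radius $r_0$ about $x$. For $r\in[r_0/2,r_0]$, let $\Gamma_r$ be the circle of radius $r$ about $x$; its length is at least $\pi r_0$. The maximum of $\ell$ on $\Gamma_r$ is at most its mean plus its total variation, and $\ell\leq H$. So the maximum principle gives
\[
\ell(x)\leq\frac{C_2r_0^2}{2}+\max_{\Gamma_r}\ell\leq\frac{C_2r_0^2}{2}+\int_{\Gamma_r}\Big(\frac{H}{\pi r_0}+|\nabla\ell|\Big)\ .
\]
Now average over $r\in[r_0/2,r_0]$.
\end{proof}

For higher derivatives we write the Gauss--Codazzi equations as an elliptic system. A positive self-adjoint operator of determinant $\delta$ is uniquely of the form
\begin{equation}\label{bq}
b=\mu E+q\ ,\qquad\mu=\sqrt{\delta+|q|^2}\ ,
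\end{equation}
where $q$ is self-adjoint and traceless, with the norm $|q|^2=\frac12\tr q^2$. Then $a=\mu E-q$, and the Codazzi equation becomes
\begin{equation}\label{system}
\dv q-d\sqrt{\delta+|q|^2}=0\ .
\end{equation}
The symbol of its linearisation at a unit vector $e$ is $\dot q\mapsto\dot qe-\mu^{-1}\la q,\dot q\ra e$, a map between spaces of dimension $2$. It is invertible because $|\dot qe|=|\dot q|$ and $|q|<\mu$. So \eqref{system} is elliptic, uniformly when $q$ is bounded.

\begin{proof}[Proof of Proposition \ref{apriori}]
By \eqref{L1} and Lemma \ref{heinz}, $q$ is bounded. So $|q|/\mu\leq\eta<1$, with $\eta$ depending only on $\mathcal G$. In a local positive orthonormal frame $e_1,e_2$, put $\psi=q_{11}-iq_{12}$, $\partial=\frac12(e_1-ie_2)$ and $\bar\partial=\frac12(e_1+ie_2)$. Equation \eqref{system} gives
\[
2|\bar\partial\psi|\leq|\dv q|+C=|d\mu|+C\leq\eta\big(|\partial\psi|+|\bar\partial\psi|\big)+C'\ .
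\]
Thus $|\bar\partial\psi|\leq\eta|\partial\psi|+C'$, and so $|d\psi|^2\leq C\,\mathrm{Jac}(\psi)+C$ in a fixed oriented chart. A bounded planar map satisfying this inequality obeys an interior H\"older estimate depending only on the constants and its bound (Morrey, Nirenberg; see \cite[Section 12.1]{GT}). The coefficients of \eqref{system} are therefore uniformly H\"older, and the Schauder estimates for elliptic systems (\cite{DN}) bound all derivatives of $q$.
\end{proof}

\section{Proof of the main result}\label{proof}

Fix a metric $g_0$ of constant curvature $-2$. We first join $g_0$ to $g_\pm$ by smooth paths $(g^s_\pm)_{s\in[0,1]}$ of metrics with curvature less than $-1$. If $h$ is hyperbolic and $e^{2\varphi}h$ is negatively curved, then $e^{2s\varphi}h$ has curvature $e^{-2s\varphi}(-1-s\Delta_h\varphi)<0$ for $s\in[0,1]$. Since the space of hyperbolic metrics is connected, we obtain paths of negatively curved metrics. Rescaling the intermediate metrics makes their curvature less than $-1$. Let $\mathcal G$ be the union of the two paths.

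Let $\mathcal X$ be the space of pairs $(q_+,q_-)$ of traceless $g_0$-self-adjoint operators of class $C^{1,1/2}$. Write $g^s_\pm=g_0(A\cdot,A\cdot)$ with $A=A^s_\pm$ positive and $g_0$-self-adjoint. Then $A^{-1}q_\pm A$ is traceless and $g^s_\pm$-self-adjoint. It defines operators $b_\pm$ by \eqref{bq}, and $a_\pm=(\tr b_\pm)E-b_\pm$. Identify $\T(S)$ with $\R^{6\tau-6}$ by a diffeomorphism and set
\[
F(s,q_+,q_-)=\Big(\dv_{g^s_+}a_+\ ,\ \dv_{g^s_-}a_-\ ,\ \Phi(g^s_+,b_+)-\Phi(g^s_-,-b_-)\Big)\ .
\]
The target $\mathcal Y$ is the product of two copies of the space of $C^{0,1/2}$ one-forms with $\R^{12\tau-12}$. The map $F$ is smooth, because the projection from Beltrami coefficients to Teichm\"uller space is holomorphic (see \cite{IT}). By elliptic regularity for \eqref{system}, the zeros of $F(s,\cdot)$ are smooth. So they are exactly the solutions $b_\pm\in I(g^s_\pm)$ of \eqref{match} for the metrics $g^s_\pm$, and each of them comes from a convex pair. It remains to check the hypotheses of Proposition \ref{continuation}.

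\medskip
(i) The set $F^{-1}(0)$ is closed, and it is bounded in $C^2$ by Proposition \ref{apriori}. Hence it is compact.

\medskip
(ii) At a zero, the first two components of the differential in $(q_+,q_-)$ form an elliptic operator, and the third has finite rank. So this differential is Fredholm.

\medskip
(iii) Let $s=0$, so that $g^0_\pm=g_0$ and $\delta=1$. Since $E\pm J$ is conformal, $b_+=b_-=E$ is a solution. For any solution, $\cos t\equiv0$ by Lemma \ref{position}(ii), and Lemma \ref{calibration} with $\lambda=1$ gives
\[
\int_SH\leq2\Area(S)\ .
\]
But $H\geq2$, with equality only where $b_+=E$. So $b_+=E$, and $b_-=E$ by symmetry. Thus $(0,0)$ is the only zero of $F(0,\cdot)$.

At this point, the first two components of the differential are $-\dv\dot q_\pm$. The divergence on traceless self-adjoint operators is onto, because $S$ has no non-zero conformal vector field. Its kernel $\mathcal H$ consists of the real parts of holomorphic quadratic differentials. It is invariant under $J$, and is identified with $T_{[g_0]}\T(S)$ by viewing $g_0(\dot q\,\cdot,\cdot)$ as a variation of the metric (see \cite{Tromba}). The identity
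\[
E\pm J(E+\dot q)=(E\pm J)\big(E+\tfrac12(E\pm J)\dot q\big)
\]
shows that, on $\mathcal H\times\mathcal H$, the third component of the differential is
\[
(\dot q_+,\dot q_-)\mapsto\big((E+J)\dot q_+-(E-J)\dot q_-\ ,\ (E-J)\dot q_+-(E+J)\dot q_-\big)\ .
\]
The sum of the two entries is $2(\dot q_+-\dot q_-)$ and their difference is $2J(\dot q_++\dot q_-)$. So this is an automorphism of $\mathcal H\times\mathcal H$, and the differential of $F(0,\cdot)$ at $(0,0)$ is invertible.

\medskip
By Proposition \ref{continuation}, $F(1,\cdot)$ has a zero. This proves Theorem \ref{mainteo}. \qed

\begin{thebibliography}{BBZ11}

\bibitem[BBZ11]{BBZ} T. Barbot, F. B\'eguin and A. Zeghib, \emph{Prescribing Gauss curvature of surfaces in 3-dimensional spacetimes: application to the Minkowski problem in the Minkowski space}, Ann. Inst. Fourier 61 (2011), 511--591.

\bibitem[BMS15]{BMS} F. Bonsante, G. Mondello and J.-M. Schlenker, \emph{A cyclic extension of the earthquake flow II}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 811--859.

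\bibitem[BS20]{BS} F. Bonsante and A. Seppi, \emph{Anti-de Sitter geometry and Teichm\"uller theory}, in: In the tradition of Thurston, Springer, 2020. arXiv:2004.14414.

\bibitem[Dia13]{Diallo} B. Diallo, \emph{Prescribing metrics on the boundary of convex cores of globally hyperbolic maximal compact AdS 3-manifolds}, arXiv:1303.7406.

\bibitem[DN55]{DN} A. Douglis and L. Nirenberg, \emph{Interior estimates for elliptic systems of partial differential equations}, Comm. Pure Appl. Math. 8 (1955), 503--538.

\bibitem[GT83]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[Hei62]{Heinz} E. Heinz, \emph{On Weyl's embedding problem}, J. Math. Mech. 11 (1962), 421--454.

\bibitem[IT92]{IT} Y. Imayoshi and M. Taniguchi, \emph{An introduction to Teichm\"uller spaces}, Springer, 1992.

\bibitem[KS07]{KS} K. Krasnov and J.-M. Schlenker, \emph{Minimal surfaces and particles in 3-manifolds}, Geom. Dedicata 126 (2007), 187--254.

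\bibitem[Lab92]{Lab} F. Labourie, \emph{M\'etriques prescrites sur le bord des vari\'et\'es hyperboliques de dimension 3}, J. Differential Geom. 35 (1992), 609--626.

\bibitem[LS00]{LS} F. Labourie and J.-M. Schlenker, \emph{Surfaces convexes fuchsiennes dans les espaces lorentziens \`a courbure constante}, Math. Ann. 316 (2000), 465--483.

\bibitem[M\'er07]{Mer} Q. M\'erigot, \emph{Anosov AdS representations are quasi-Fuchsian}, arXiv:0710.0618.

\bibitem[Mes07]{Mess} G. Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata 126 (2007), 3--45.

\bibitem[PSS26]{PSS} R. Prosanov, J.-M. Schlenker and G. A. Smith, \emph{On $(2,1)$-dimensional anti-de Sitter spacetimes with convex boundary}, arXiv:2610.05506.

\bibitem[Sch96]{Sch} J.-M. Schlenker, \emph{Surfaces convexes dans des espaces lorentziens \`a courbure constante}, Comm. Anal. Geom. 4 (1996), 285--331.

\bibitem[Sma65]{Smale} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.

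\bibitem[Tam16]{Tam} A. Tamburelli, \emph{Prescribing metrics on the boundary of Anti-de Sitter 3-manifolds}, arXiv:1604.05186.

\bibitem[TV95]{TV} S. Trapani and G. Valli, \emph{One-harmonic maps on Riemann surfaces}, Comm. Anal. Geom. 3 (1995), 645--681.

\bibitem[Tro92]{Tromba} A. J. Tromba, \emph{Teichm\"uller theory in Riemannian geometry}, Birkh\"auser, 1992.

\bibitem[WY07]{WY} M. Warren and Y. Yuan, \emph{Explicit gradient estimates for minimal Lagrangian surfaces of dimension two}, arXiv:0708.1329.

\end{thebibliography}

\end{document}
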